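\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{THEOREM}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Excitations of Disordered Bose Condensates]{Low-Frequency Excitations of Disordered Bose Condensates in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-frequency exponents of the Bogoliubov excitations of the Gross-Pitaevskii chain, for every bounded i.i.d.\ potential and every positive density. They are governed by a single number $g$, which is defined by the linear Schr\"odinger equation and increases continuously from zero to infinity with the chemical potential. The condensate is superfluid if and only if $g>1$. We prove that the localization length diverges as $\omega^{-\alpha+o(1)}$, with $\alpha=2$ for $g\geq2$, $\alpha=g$ for $1\leq g\leq 2$, and $\alpha=2g/(1+g)$ for $g\leq 1$. The integrated density of states is of order $\omega$ in the superfluid and equals $\omega^{\alpha+o(1)}$ in the insulator. For this model, the results confirm predictions of Gurarie, Refael and Chalker and of Fontanesi, Wouters and Savona.
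\end{abstract}

\maketitle

\section{Introduction}

In a harmonic chain with bounded independent masses, the localization length of a phonon of frequency $\omega$ diverges as $\omega^{-2}$ \cite{MI,PF}. Far less is known about the phonons of a disordered Bose condensate. They see the disorder through the condensate wave function, which depends on the random potential in a nonlinear and nonlocal way. Perturbation theory again gives the exponent $2$ \cite{BP,Lugan,Kati}. Gurarie, Refael and Chalker \cite{GRC} argued, however, that the exponent starts to decrease at a finite strength of the disorder, and that it equals $1$ where superfluidity is lost. Fontanesi, Wouters and Savona \cite{FWS1,FWS2} found the value $1$ numerically at the transition of the mean-field theory, together with a divergent density of states on the insulating side.

In this paper we prove these statements for the Gross-Pitaevskii (GP) chain and determine the exponents in the whole phase diagram. We assume only that the potential is i.i.d., bounded and not constant. In particular it may take just two values, and neither the disorder nor the interaction has to be small. The localization length is understood, as in \cite{Kati}, as the inverse of the smallest nonnegative Lyapunov exponent.

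The analysis has two parts. Section 2 deals with the ground state. At low density the condensate sits in lakes that are joined by weak links. We show that the resistance of a link has a power-law tail, whose index $g$ can be read off from the {\it linear} Schr\"odinger equation. Section 3 deals with the excitations. Its main step is an exact reduction of the fourth-order Bogoliubov equations to a chain of positive masses and springs, which stays under control however small the density is locally. Two appendices contain estimates for random $2\times2$ matrices and a continuity property of $g$.

Let us compare with the works closest to ours. For chains of {\it independent} springs with a prescribed power-law distribution, anomalous exponents go back to Ziman \cite{Ziman}; see \cite{Bernard} for a recent account. The argument of \cite{GRC} arrives at such a chain by applying the real-space renormalization of \cite{AKPR} to a quantum model. The papers \cite{FWS1,FWS2} are numerical and concern the continuum. The lattice model treated here was studied numerically, and perturbatively at high density, in \cite{Kati}. We know of no previous proof of any of the three laws for it. The rigorous works \cite{KM,LRZ} concern different regimes, namely very weak coupling and fluctuations around a spatially localized condensate.

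The main difference from the independent case is that the tail of the springs has to be derived, and that every mass and spring depends on the entire potential. We adapt to this situation the $L^2$ method for products of random matrices \cite{Furst,SVW,Gold} and, for $g>2$, the phase expansion of \cite{PF,CS}.

\section{The Model and the Superfluid Transition}

Let $V_n$, $n\in\Z$, be i.i.d.\ bounded random variables, and let $v_-<v_+$ be the extreme points of their support. With $(\Delta\psi)_n=\psi_{n+1}+\psi_{n-1}-2\psi_n$, the GP equation is
\begin{equation}\label{gp}
-\Delta\psi+V\psi+\psi^3=\mu\psi .
\end{equation}
The coupling constant has been absorbed into $\psi$. For $\mu>v_-$ there is almost surely a unique bounded positive solution, the ground state (Lemma \ref{lem:gs}). We put
\[
\rho_n:=\psi_n^2,\qquad a_n:=\frac1{\psi_n\psi_{n+1}},\qquad L_-:=-\Delta+V-\mu+\rho .
\]
Since $L_-\psi=0$, we have for finitely supported $\theta$
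\begin{equation}\label{gsr}
\langle\psi\theta,L_-\psi\theta\rangle=\sum_n a_n^{-1}(\theta_{n+1}-\theta_n)^2 .
\end{equation}
Thus $a_n$ is the {\it resistance} of a bond, and the stiffness against a twist of the phase is $1/\bar a$, where $\bar a:=\E a_0$. This is Leggett's expression for the superfluid density \cite{Leggett}.

For a word $w=(V_1,\dots,V_n)$ and an energy $\lambda$, consider the Dirichlet restriction of $-\Delta+V-\lambda$ to $[1,n]$. We call $w$ {\it admissible} if this matrix is positive definite. Let $D_\lambda(w)$ be its determinant in that case, and zero otherwise. The empty word has $D_\lambda=1$. For $\lambda>v_-$ define
\begin{equation}\label{defg}
M_\lambda:=\sup_{n\geq0}D_\lambda(V_1,\dots,V_n),\qquad
g(\lambda):=-\lim_{t\to\infty}\frac{\ln\PP(M_\lambda\geq t)}{\ln t}.
\end{equation}
Equivalently, $M_\lambda$ is the largest value taken before its first node by the solution of $(-\Delta+V)u=\lambda u$ with $u_0=0$, $u_1=1$. We abbreviate $g=g(\mu)$.

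\begin{Theorem}[Weak links]\label{thm:links}
The limit in \eqref{defg} exists. The function $g$ is a continuous, strictly increasing bijection of $(v_-,v_+)$ onto $(0,\infty)$, and $g=\infty$ on $[v_+,\infty)$. For every $\mu>v_-$,
\begin{equation}\label{tail}
\lim_{t\to\infty}\frac{\ln \PP(a_0>t)}{\ln t}=-g(\mu).
\end{equation}
The superfluid density $1/\bar a$ is positive if and only if $g(\mu)>1$.
\end{Theorem}

In particular, there are unique chemical potentials $v_-<\mu_1<\mu_2<v_+$ with $g(\mu_1)=1$ and $g(\mu_2)=2$.

Throughout, $c$ and $C$ are positive constants. They may depend on $\mu$, on the law of $V$ and on the exponents of moments, but not on the frequency.

\subsection{The Ground State}

Let $\rho_+:=\mu-v_-$ and $B:=2+v_+-v_-$. Fix $k_0$ such that the lowest Dirichlet eigenvalue of $-\Delta$ on $k_0$ sites is at most $\rho_+/4$. We call $n\in k_0\Z$ a {\it lake} if $V\leq\mu-\rho_+/2$ on $(n-k_0,n]$. Lakes occur independently and with positive probability.

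\begin{Lemma}\label{lem:gs}
Let $V$ have values in $[v_-,v_+]$ and infinitely many lakes in both directions. Then \eqref{gp} has a unique bounded positive solution. It satisfies $\rho_n\leq\rho_+$ and $\psi_{n\pm1}\leq B\psi_n$. At a lake, $\rho_n\geq c$ and $1+2a_n\rho_n^2\geq1/\kappa$ with a constant $\kappa<1$.

If $V'$ is another such potential, with $V'\leq V$ on $[-R,R]$ and at least $l\geq1$ lakes in each of $[-R,-1]$ and $[1,R]$, then
\begin{equation}\label{comp}
\psi_0/\psi_0'\leq1+C\kappa^{l}.
\end{equation}
\end{Lemma}

\begin{proof}
The first two bounds follow from the maximum principle and from \eqref{gp}. Testing $L_-\geq0$ with the Dirichlet ground state of $(n-k_0,n]$ shows that $\rho\geq\rho_+/4$ somewhere in this interval if $n$ is a lake. This gives the bounds at lakes.

For existence, take a pointwise limit of nonnegative minimizers of
$\langle\psi,(-\Delta+V-\mu)\psi\rangle+\frac12\sum\psi^4$ on $[-N,N]$. These obey $\rho\leq\rho_+$ and $L_-\geq0$. Hence the limit does not vanish near the lakes, and it is then positive everywhere.

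The ratio $w=\psi/\psi'$ satisfies, on $[-R,R]$,
\[
\frac{w_{n+1}-w_n}{a_n'}-\frac{w_n-w_{n-1}}{a'_{n-1}}\geq (\rho_n')^2w_n(w_n^2-1).
\]
Suppose $w_0>1$. Then $w_1\geq w_0$ or $w_{-1}\geq w_0$, say the former. By induction, $w_{n+1}-1\geq(1+2a_n'(\rho_n')^2)(w_n-1)$ for $1\leq n\leq R$. Since $w\leq C$ at the last lake in $[1,R]$, we obtain \eqref{comp}. Letting $R\to\infty$ gives uniqueness, and shows that $\psi$ is decreasing in $V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:links}}

Write $P_\lambda(t)=\PP(M_\lambda\geq t)$. Fischer's determinant inequality gives $D_\lambda(ww')\leq D_\lambda(w)D_\lambda(w')$, and a single letter has $D_\lambda\leq B$. Stopping when $D_\lambda$ first reaches $t$, we find $P_\lambda(Btt')\leq P_\lambda(t)P_\lambda(t')$ for $t,t'\geq1$. By Fekete's lemma the limit \eqref{defg} exists, and
\begin{equation}\label{fek}
g(\lambda)=\sup_{t\geq1}\frac{-\ln P_\lambda(t)}{\ln (Bt)},\qquad\text{so that}\quad P_\lambda(t)\geq(Bt)^{-g(\lambda)} .
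\end{equation}

A word that contains the whole interval of a lake is not admissible at any $\lambda\geq\mu-\rho_+/4$. Hence a word of length $n$ is admissible with probability at most $Ce^{-cn}$. Since $D_\mu\leq B^n$, it follows that $g>0$. For $\mu\geq v_+$ we have $D_\mu\leq n+1$, so $g=\infty$. For $\mu<v_+$, a run of $n$ letters above $\mu+c$ has $D_\mu\geq(1+c)^n$, so $g<\infty$.

For $\lambda<\mu$, comparison of the eigenvalues gives $D_\lambda\geq(1+c(\mu-\lambda))^nD_\mu$. This is at least $D_\mu^{1+\delta}$ for some $\delta>0$, so $g$ is strictly increasing where it is finite. As $\lambda\uparrow\mu$ we have $M_\lambda\downarrow M_\mu$, because only the words ending before the first lake contribute. By \eqref{fek}, $g$ is therefore left continuous, also at $v_+$. Right continuity and $g(v_-+0)=0$ are proved in Appendix 2.

We turn to the resistances. The function $\psi_i\psi_n\sum_{i\leq l<n}a_l$ solves $L_-u=0$ with $u_i=0$, $u_{i+1}=1$. Therefore
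\begin{equation}\label{det}
\det L_-\big|_{(i,j)}=\psi_i\psi_j\sum_{i\leq n<j}a_n .
\end{equation}
Since $L_-\geq-\Delta+V-\mu$, this implies
\begin{equation}\label{force}
\rho_+\sum_{i=0}^{n}a_i\geq D_\mu(V_1,\dots,V_n),
\end{equation}
whatever the potential is elsewhere. For $g<\infty$ let $\mathcal P_t$ be the event that $D_\mu(V_1,\dots,V_n)\geq\rho_+t$ for some $n\leq K\ln t$. If the constant $K$ is large, then longer words can be neglected in \eqref{fek}, and for large $t$
\begin{equation}\label{plant}
\PP(\mathcal P_t)\geq ct^{-g},\qquad \sum_{0\leq n\leq K\ln t}a_n\geq t\quad\text{on }\mathcal P_t .
\end{equation}
A union bound now gives $\PP(a_0>t)\geq t^{-g-o(1)}$.

For the opposite bound fix a small $\eps>0$. Let $i\leq0<j$ be the sites closest to the bond $(0,1)$ at which $\rho\geq\eps$. Between them $L_-\leq-\Delta+V-\mu+\eps$, so \eqref{det} gives $D_{\mu-\eps}(V_{i+1},\dots,V_{j-1})\geq\eps a_0$. The distance $|i|$ is at most that to the nearest lake on the left. Hence, for every $K$,
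\[
\PP(a_0>t)\leq(1+K\ln t)P_{\mu-\eps}(\eps t)+Ct^{-cK}.
\]
Left continuity of $g$ completes the proof of \eqref{tail}.

It follows that $\bar a<\infty$ for $g>1$. Conversely, by \eqref{force} the resistance between a lake and the next one is at least $M_\mu/\rho_+$, with $M_\mu$ computed from the potential to the right of the first lake. Averaging gives $\bar a\geq c\,\E M_\mu$, which is infinite for $g\leq1$ by \eqref{fek}. \qed

\section{The Bogoliubov Excitations}

Linearizing the time-dependent GP equation at $\psi$ leads to the Bogoliubov equations
\begin{equation}\label{bdg}
L_-h=\omega f,\qquad L_+f=\omega h,\qquad L_+:=L_-+2\rho .
\end{equation}
Restrict $L_\pm$ to $[1,n]$ with Dirichlet conditions. The integrated density of states $N(\omega)$ is the limit, as $n\to\infty$, of the number of eigenvalues of $L_+L_-$ below $\omega^2$, divided by $n$. The transfer matrices of \eqref{bdg} are bounded, stationary, symplectic $4\times4$ matrices. Their Lyapunov exponents are $\pm\gamma_1,\pm\gamma_2$ with $\gamma_1\geq\gamma_2\geq0$, and $\gamma(\omega):=\gamma_2$ is the inverse localization length. Let
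\begin{equation}\label{alpha}
\alpha:=\begin{cases}2g/(1+g)&\text{for } g\leq1,\\ g&\text{for }1\leq g\leq2,\\ 2&\text{for } g\geq2.\end{cases}
\end{equation}

\begin{Theorem}[Density of states]\label{thm:dos}
If $\mu>\mu_1$, then $c\omega\leq N(\omega)\leq C\omega$ for small $\omega$. If $v_-<\mu\leq\mu_1$, then $N(\omega)/\omega\to\infty$ and $N(\omega)=\omega^{\alpha+o(1)}$ as $\omega\downarrow0$.
\end{Theorem}

\begin{Theorem}[Localization length]\label{thm:main}
For every $\mu>v_-$,
\[
\lim_{\omega\downarrow0}\frac{\ln\gamma(\omega)}{\ln\omega}=\alpha .
\]
If $\mu>\mu_2$, then $\gamma(\omega)/\omega^2$ converges to the finite and strictly positive constant given in \eqref{const} below.
\end{Theorem}

The limits are taken through all frequencies, without averaging or exceptional sets.

\subsection{Proof of Theorem \ref{thm:dos}}

By \eqref{gsr} and a Schur complement, the number of eigenvalues in question is the negative index of the form
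\[
\mathcal Q=\sum_n\Big\{\frac{(\theta_{n+1}-\theta_n)^2+(\chi_{n+1}-\chi_n)^2}{a_n}+2\rho_n^2\chi_n^2-2\omega\rho_n\theta_n\chi_n\Big\},
\]
where $h=\psi\theta$ and $f=\psi\chi$. The index is superadditive, so $N(\omega)$ exists.

The last two terms add up to at least $-\omega^2\theta_n^2/2$. Going from left to right, cut the chain into maximal pieces with at most $L$ sites and internal resistance at most $1/(\omega^2L)$. By the Schwarz inequality, $\mathcal Q\geq0$ if $\theta$ vanishes at the first site of every piece. Counting the pieces gives
\[
N(\omega)\leq L^{-1}+\E\min\{1,\omega^2La_0\}.
\]
The upper bounds follow with $L=\lceil1/\omega\rceil$ for $g>1$, and from \eqref{tail} with $L=\lceil\omega^{-\alpha}\rceil$ for $g\leq1$.

For the lower bounds, divide the chain into blocks of $3L$ bonds. In a block, let $\theta$ equal $1$ on the middle third. On the outer thirds, whose resistances we call $R_1$ and $R_3$, let it go to zero linearly in the resistance. With $\chi=\omega\theta/(2\rho_+)$ we get
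\[
\mathcal Q\leq C(R_1^{-1}+R_3^{-1})-\frac{\omega^2}{2\rho_+}\sum_n\rho_n\theta_n^2 .
\]
The last sum exceeds $cL$ with probability tending to one, and different blocks are $\mathcal Q$-orthogonal. Thus $N(\omega)\geq1/(4L)$ provided that $R_1\geq C/(\omega^2L)$ with probability tending to one. By the ergodic theorem this holds for $L=\lceil K/\omega\rceil$ whenever $K^2\bar a>C$, hence for every $K>0$ if $\bar a=\infty$. For $g\leq1$ it also holds for $L=\lceil\omega^{-\alpha-\eps}\rceil$, by \eqref{plant} applied in disjoint windows. \qed

\subsection{An Auxiliary Problem}

We now reduce \eqref{bdg} to a chain of masses and springs. With $h=\omega\psi\theta$ and $f=-\psi e$, the equations become
\begin{equation}\label{rec}
\begin{aligned}
\theta_{n+1}&=\theta_n+a_nj_n,& j_{n+1}&=j_n+\rho_{n+1}e_{n+1},\\
e_{n+1}&=e_n+a_nq_n,& q_{n+1}&=q_n+2\rho_{n+1}^2e_{n+1}+\omega^2\rho_{n+1}\theta_{n+1}.
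\end{aligned}
\end{equation}
All coefficients are nonnegative. We consider \eqref{rec} for $0\leq\omega\leq1$. A solution $U=(\Theta,E,J,Q)$ on $\Z$ is called {\it growing} if its components are positive and $\Theta,J\to0$ at $-\infty$. Given such a solution, define
\begin{equation}\label{mr}
\begin{gathered}
d_n:=\frac{\Theta_n}{J_n},\qquad m_n:=\frac{a_nJ_n^2}{E_nE_{n+1}},\\
r_n:=\Theta_{n+1}\Big(\frac1{J_n}-\frac1{J_{n+1}}\Big)=a_n+d_n-d_{n+1}.
\end{gathered}
\end{equation}
These numbers are positive.

\begin{Lemma}\label{lem:aux}
Almost surely there is a growing solution, unique up to a factor. The sequences \eqref{mr} are stationary and continuous in $\omega\in[0,1]$, and $c\leq\bar m:=\E m_0\leq1/2$.

Let $\xi$ be one of $a_0,d_0,r_0$ and $0<p<g$, or let $\xi=m_0$ and $0<p<\infty$. Let $V'\geq v_-$ be a random potential that agrees with $V$ on $[-R,R]$ and is bounded above by a sequence distributed as $V$. Then
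\begin{equation}\label{loc}
\E\,\xi(V')^p\leq C,\qquad \E|\xi(V)-\xi(V')|^p\leq Ce^{-cR}.
\end{equation}
The first bound does not require $V'$ and $V$ to agree anywhere.
\end{Lemma}

\begin{proof}
{\it Step 1: bounds.} Let $\nu(i,n)$ be the number of lakes in $[i,n)$, and put
\[
b_n^*:=\sum_{i\leq n}\kappa^{\nu(i,n)},\qquad W_n:=\sum_{i\leq n}(1+a_i)\,b_i^*\,\kappa^{\nu(i,n)} .
\]
Both are increasing in $V$. All moments of $b^*_n$ are bounded, and $\E W_n^p\leq C$ for $p<g$ by \eqref{tail} and H\"older's inequality.

A growing solution satisfies
\[
J_n=\sum_{i\leq n}\rho_iE_i,\qquad Q_n\geq2\sum_{i\leq n}\rho_i^2E_i,\qquad\Theta_n=\sum_{i<n}a_iJ_i .
\]
Hence $E_{n+1}\geq(1+2a_n\rho_n^2)E_n$, which gives $E_i\leq\kappa^{\nu(i,n)}E_n$ and $J_i\leq\rho_+b_i^*E_i$. If there is a lake in $[i,n)$, bound $J_n$ from below by the term of the last one. Otherwise use $J_n\geq J_i$. In both cases $J_i/J_n\leq Cb_i^*\kappa^{\nu(i,n)}$. Together with $Q_{n-1}\leq E_n/a_{n-1}$ this yields
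\begin{equation}\label{apriori}
d_n,\,r_n\leq CW_n,\qquad |U_n|\leq CW_n^2E_n .
\end{equation}
Let $b_n=\sum_{i\leq n}E_i/E_n\leq b_n^*$. The Schwarz inequality gives $J_n^2\leq Q_nb_nE_n/2$, so
\begin{equation}\label{mass}
m_n\leq\tfrac12b_n(1-E_n/E_{n+1})=\tfrac12(1+b_n-b_{n+1}).
\end{equation}
Also $m_n\geq a_n\rho_n^2E_n/E_{n+1}\geq cW_n^{-C}$. This proves the moment bounds and, once stationarity is known, the bounds on $\bar m$.

The same estimates apply to the solution on $[-N,\infty)$ that starts from $(0,1,\rho_{-N},2\rho_{-N}^2)$. Normalizing $E_0=1$ and letting $N\to\infty$ along a subsequence produces a growing solution.

{\it Step 2: contraction.} Let $U,U'$ be growing solutions for $V,V'$. Let $H_n$ be the logarithm of the quotient of the largest and the smallest of the four ratios $U_n'/U_n$. This is Hilbert's projective distance, and we use it as in \cite{Birk}.

If the coefficients of \eqref{rec} coincide, the ratios at $n+1$ are convex combinations of those at $n$. By \eqref{apriori}, the ratio $E_n'/E_n$ enters each of the four ratios at $n+2$ with weight at least $cW_n^{-C}$. If instead $|\ln(\psi'/\psi)|\leq\delta$ at the sites involved, each coefficient changes by a factor $e^{O(\delta)}$. Therefore
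\begin{equation}\label{hilb}
\begin{aligned}
H_{n+1}&\leq H_n+C\delta,\\
H_{n+2}&\leq H_n-c_A\min\{1,H_n\}+C\delta\qquad\text{if }W_n\leq A .
\end{aligned}
\end{equation}
The same estimates give $H_{n+2}\leq C\ln(2W_nW_n')$ with no assumption on $\delta$.

{\it Step 3: sites with $W_n\leq A$.} Enumerate the lakes as $n_k$ and let $t_k=n_k-n_{k-1}$. To the left of the origin these gaps are i.i.d.\ with exponential tails. By Lemma \ref{lem:gs}, $a_i\leq e^{Ct_k}$ in the $k$th gap, and so
\[
W_{n_k}\leq\Big(\sum_{l\geq0}e^{Ct_{k-l}}\kappa^{l/2}\Big)^2 .
\]
For a small constant $c_1$, this is bounded by some $A=A(K)$ as long as $t_{k-l}\leq K+c_1l$ for all $l\geq0$. A gap $t\leq K$ never violates this condition, and a gap $t>K$ does so for at most $Ct$ values of $k$. Choose $K$ so that $\E\, t_k1_{\{t_k>K\}}$ is small. By Chernoff's bound there are then at least $cR$ sites in $[-R/2,0]$ with $W_n\leq A$, except with probability $Ce^{-cR}$.

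Taking $V'=V$ in Step 2 now proves uniqueness, and hence stationarity. Continuity in $\omega$ follows from uniqueness and the bounds of Step 1. For \eqref{loc}, note that outside an event of probability $Ce^{-cR}$ we may take $\delta=e^{-cR}$ on $[-R/2,R/2]$, by \eqref{comp}. We may also assume that $H$ is at most a small multiple of $R$ near $-R/2$. Then \eqref{hilb} gives $H_0\leq Ce^{-cR}$, and so $|\xi(V')/\xi(V)-1|\leq Ce^{-cR}$. H\"older's inequality takes care of the exceptional event.
\end{proof}

\begin{Lemma}\label{lem:chain}
For $0<\omega\leq1$, $\gamma(\omega)$ is the top Lyapunov exponent of the recursion
\begin{equation}\label{chain}
u_{n+1}=u_n-\omega^2m_nz_n,\qquad z_{n+1}=z_n+r_nu_{n+1}.
\end{equation}
\end{Lemma}

\begin{proof}
For a solution of \eqref{rec}, the Wronskian $\omega^2(\theta J-j\Theta)+eQ-qE$ is independent of $n$. Let $U^\perp$ be the space of solutions for which it vanishes, and put
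\[
z_n=\theta_n-d_nj_n,\qquad u_n=j_n-J_ne_n/E_n .
\]
From \eqref{rec} we get $u_{n+1}=j_n-J_ne_{n+1}/E_{n+1}$ and $z_n=\theta_{n+1}-\Theta_{n+1}j_n/J_n$. Hence, on $U^\perp$,
\begin{align*}
u_{n+1}-u_n&=-\frac{a_nJ_n}{E_nE_{n+1}}(q_nE_n-e_nQ_n)=-\omega^2m_nz_n,\\
z_{n+1}-z_n&=\Theta_{n+1}\Big(\frac{j_n}{J_n}-\frac{j_{n+1}}{J_{n+1}}\Big)=r_nu_{n+1}.
\end{align*}
Within $U^\perp$, only the multiples of $U$ have $z=u=0$. So $(z,u)$ are stationary coordinates on $U^\perp/\R U$.

By positivity of the coefficients, every solution is dominated on $n\geq0$ by a multiple of $U$. Thus $U$ has exponent $\gamma_1$. By duality the quotient of all solutions by $U^\perp$ has exponent $-\gamma_1$. The Lyapunov spectrum is the union of the spectra of the successive quotients of an invariant flag, so $U^\perp/\R U$ has exponents $\pm\gamma_2$. A stationary change of coordinates does not affect them.
\end{proof}

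\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Preliminaries}

We choose a length $\ell$ and a resistance $Z$ with $\omega^2\ell Z=1$:
\[
\begin{aligned}
&\ell=\omega^{-\alpha},\quad Z=\omega^{\alpha-2}&&\text{for }g\leq1,\\
&\ell=\bar m/k,\quad Z=\bar a/k,\quad k:=\omega\sqrt{\bar a\bar m}&&\text{for }g>1.
\end{aligned}
\]
Then $\ell\omega^\alpha\leq C$, and $Z^{-g}$ is of order $\omega^\alpha$ for $g\leq2$. In the variables $(z,Zu)$, a step of \eqref{chain} is the matrix $C_n=\X(x_n)\Y(y_n)$, where
\[
\X(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\Y(y)=\begin{pmatrix}1&0\\-y&1\end{pmatrix},\quad x_n=\frac{r_n}Z,\quad y_n=\frac{m_n}\ell .
\]
For $g>1$ we have $\E x_n=\E y_n=k$, by \eqref{mr}. We write $t_n=x_n+y_n$, $T_{j,i}=C_{j-1}\cdots C_i$ and $T_j=T_{j,0}$. For a unit vector $v$ let $v_j=T_jv/|T_jv|$. A quantity is {\it negligible} if it is $O(\omega^s)$ for every $s$, and $O(R^{-\infty})$ has the analogous meaning.

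By \eqref{loc} and Fubini's theorem, each of $x_n,y_n,d_n$ has a nonnegative approximant that depends only on the potential in $(n-R,n+R)$, with an error that is exponentially small in $R$ in the sense of \eqref{loc}. We mark these by a tilde and call $R$ their range. For variables with a moment of order above one we take conditional expectations, so that the mean is preserved. If $R$ is a negative power of $\omega$, the errors are negligible.

We need two standard estimates. First, let $\xi_j$ depend only on $(V_i)_{i\leq j+R}$ and have zero conditional mean given $(V_i)_{i\leq j-R}$. Splitting the sum into $2R$ martingales and using the inequalities of Doob and Burkholder, we get for $1<p\leq2$
\begin{equation}\label{mart}
\Big\|\max_{i\leq n}\Big|\sum_{j<i}\xi_j\Big|\Big\|_p\leq CR\Big(\sum_{j<n}\E|\xi_j|^p\Big)^{1/p}.
\end{equation}
Second, let $\xi_n$ be $m_n$ or $\ln(1+x_n)+y_n$. These satisfy \eqref{loc} for all $p$. With range $\sqrt N$, a centered sum of $N$ terms splits into $O(\sqrt N)$ sums of independent variables, so all its $L^p$ norms are $O(N^{3/4})$. Thus, for each $\delta>0$ and uniformly in small $\omega$,
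\begin{equation}\label{lln}
\PP\Big(\Big|\sum_{0\leq n<N}(\xi_n-\E\xi_n)\Big|>\delta N\Big)=O(N^{-\infty}).
\end{equation}

The next lemma replaces the independence of $v_j$ from the future.

\begin{Lemma}\label{lem:dir}
Let $V'$ be obtained from $V$ by resampling the sites beyond $j+R$. Then $|v_j-v_j'|\leq e^{-cR}$ except with probability $O(R^{-\infty})$, uniformly in $j$, $v$ and small $\omega$.
\end{Lemma}

\begin{proof}
The matrix $T_j'T_j^{-1}$ is the ordered product over $0\leq i<j$ of
\[
1+T_{j,i+1}(C_i'-C_i)T_{j,i}^{-1}.
\]
By \eqref{loc}, $\|C_i'-C_i\|\leq e^{-c_2(R+j-i)}$ for all $i<j$, except with exponentially small probability. We have $\ln\|C_n\|\leq\ln(1+x_n)+y_n$, and the mean of the right side tends to zero with $\omega$. Apply \eqref{lln} on the intervals $[i,j+R)$. It shows that $\|T_{j,i}^{\pm1}\|\leq e^{c_2(R+j-i)/4}$ for all $i\leq j$, except with probability $O(R^{-\infty})$. Hence $\|T_j'T_j^{-1}-1\|\leq Ce^{-c_2R/2}$.
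\end{proof}

\subsubsection{Upper Bound}

Let $\LL_n:=\max_{j\leq n}\ln\|T_j\|$. We claim that for some $p>1$, depending only on $g$, and uniformly in $n$,
\begin{equation}\label{upper}
\|\LL_n\|_p\leq\omega^{-o(1)}(1+n\omega^\alpha).
\end{equation}
This implies $\gamma(\omega)\leq\omega^{\alpha-o(1)}$. In the proof, $R$ is an arbitrarily small negative power of $\omega$.

For $g\leq1$ we bound $\LL_n$ by the sum of the $\xi_j=\ln(1+x_j)+y_j$. Lemma \ref{lem:aux} gives $\E\xi_j+\E\xi_j^2\leq\omega^{\alpha-o(1)}$. Now \eqref{mart}, applied with $p=2$ to the centered approximants, yields \eqref{upper}.

For $g>1$ take $1<p\leq2$ with $p<g$, so that $\E t_j^p\leq C\omega^p$. Let $\phi_j$ be the product of the two components of $v_j$, and $\phi_j=\phi_0$ for $j<0$. Then
\[
\ln|C_jv_j|=(x_j-y_j)\phi_j+O(\min\{t_j,t_j^2\}),\qquad|\phi_{j+1}-\phi_j|\leq Ct_j .
\]
Consequently
\[
\ln|C_jv_j|=(x_j-y_j)\phi_{j-2R}+O(F_j),\qquad F_j:=t_j\min\Big\{1,\sum_{i=j-2R}^jt_i\Big\}.
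\]
By Lemma \ref{lem:dir}, $\phi_{j-2R}$ is a function of $(V_i)_{i\leq j-R}$ up to a negligible error. Since $\E(x_j-y_j)=0$, \eqref{mart} bounds the contribution of the first term by $CR(n\omega^p)^{1/p}$. As for the second term, $F_j\leq t_j$ and $F_j\leq\sum_it_jt_i^{p-1}$, so $\E F_j^p\leq C\omega^p$ and $\E F_j\leq CR\omega^p$. We apply \eqref{mart} to its centered approximants as well. Taking for $v$ the two basis vectors, we obtain $\|\LL_n\|_p\leq CR(1+n\omega^p)$. Since $p$ can be taken arbitrarily close to $\alpha$, and $L^p$ norms increase with $p$, this proves \eqref{upper}.

\subsubsection{Lower Bound for $g\leq2$}

Let $\beta$ be a large constant, to be fixed in terms of the exponent $p$ in \eqref{upper}. For $\eps>0$ put
\[
\eta=\omega^\eps,\qquad\Lambda=\eta^{-\beta},\qquad R=\lceil\Lambda^4\rceil,\qquad L=3\lceil\eta^{11}\ell\rceil .
\]
We take $\eps$ so small that $R=o(L)$, and use approximants $\tilde C_n=\X(\tilde x_n)\Y(\tilde y_n)$ of range $R$. Let $\pi$ be the unitary representation of $SL(2,\R)$ defined in Appendix 1.

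{\it Step 1: one cell.} Starting at an arbitrary site $j\geq0$, divide the chain into cells. A cell consists of consecutive intervals $I_1,I_0,I_2$ of lengths $L$, $\lceil\eta\ell\rceil$, $L$. The middle thirds of $I_1$ and $I_2$ are its {\it cores}. Let $\mathcal G$ be generated by the potential outside all cores, and let $A_i$ be the product of the $\tilde C_n$ over $I_i$. Given $\mathcal G$, the matrices $A_0$ are fixed, and the matrices $A_1,A_2$ of all cells are independent.

Call a cell {\it good} if, conditionally on $\mathcal G$, it satisfies the hypotheses of Lemma \ref{lem:gap} with $p_0=\eta L\omega^\alpha$. We claim that a cell is good with probability tending to one. For any interval $I$,
\[
\E\min\Big\{1,\sum_It_n\Big\}\leq\omega^{-o(1)}|I|/\ell .
\]
Together with \eqref{lln} and $\bar m\geq c$, this gives the condition on $A_0$. It also shows that $A_1$ and $A_2$ are quiet with probability tending to one.

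It remains to produce links in $I=I_1,I_2$. By \eqref{plant}, a translate of $\mathcal P_{3Z}$ occurs inside the core with probability at least
\[
p_1:=cL\omega^\alpha/\ln(1/\omega),
\]
independently of $\mathcal G$. In that case \eqref{mr} gives $\sum_Ix_n\geq3-d_l/Z$, where $l$ is the first site after $I$. The approximant $\tilde d_l$ is $\mathcal G$-measurable, and is at most $Z$ with probability tending to one. Up to a negligible event, we then have $\sum_I\tilde x_n\geq1$. By \eqref{lln}, the event $\sum_I\tilde y_n>\eta^{10}$ is negligible too. Finally,
\[
\PP\Big(\sum_I\tilde x_n>1/\eta\Big)\leq\eta^{g/2}L\,\omega^{\alpha-o(1)}=o(p_1).
\]
This follows from Markov's inequality for $\sum_Ix_n$, with an exponent $s$ just below $g$. For $g\leq1$ one uses $(\sum x_n)^s\leq\sum x_n^s$. For $g>1$ one uses $L\,\E x_n=o(1)$ and \eqref{mart}, with a range that is an arbitrarily small power. By Markov's inequality once more, the conditional probability of all these exceptions is below $p_1/2$ with probability tending to one. Since $p_1/2\geq p_0$, the claim follows.

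{\it Step 2: many cells.} By Lemma \ref{lem:gap}, a good cell satisfies
\[
\|\E[\pi(A_2A_0A_1)\,|\,\mathcal G]\|\leq1-c\eta^{16}\ell\omega^\alpha .
\]
Let $\tilde T'$ be the product of the $\tilde C_n$ over the first $n'$ sites from $j$ on, and $\tilde T''$ the product over the next $n''$ sites. Here
\[
n'=\eta^{-17}\omega^{-\alpha},\qquad n''=100\Lambda\eta^{-16}\omega^{-\alpha},
\]
both rounded up to whole cells. Non-adjacent cells are good independently of each other. So, up to a negligible event, at least half of the cells in each stretch are good. A cell has at most $2\eta\ell$ sites, and therefore
\[
\|\E[\pi(\tilde T')\,|\,\mathcal G]\|\leq e^{-1/\eta},\qquad\|\E[\pi(\tilde T'')\,|\,\mathcal G]\|\leq e^{-100\Lambda}.
\]
By Lemma \ref{lem:dir} there is a $\mathcal G$-measurable unit vector $\tilde v$ with $|v_j-\tilde v|\leq e^{-cR}$ outside a negligible event. Lemma \ref{lem:two} now shows that, outside a negligible event,
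\begin{equation}\label{grow}
\|\tilde T'\|\leq e^\Lambda\quad\text{implies}\quad|\tilde T''\tilde T'\tilde v|\geq e^\Lambda .
\end{equation}

{\it Step 3: removal of the approximations.} Put $n=n'+n''$, and let $\LL$ refer to products starting at $j$. Outside a negligible event, $\|\tilde C_i-C_i\|\leq e^{-cR}$ at all $n$ sites. If in addition $\LL_n\leq\sqrt R$, the product formula in the proof of Lemma \ref{lem:dir} shows that the true and the approximate products differ by $o(1)$. By \eqref{grow}, we thus have $|T_{j+n,j}v_j|\geq e^\Lambda/2$ outside the union $\mathcal B$ of a negligible event and the events
\[
\LL_{n'}>\Lambda-1,\qquad \LL_n>\sqrt R .
\]
From \eqref{upper} we get $\|\LL_{n'}\|_p\leq\eta^{-18}$ and $\|\LL_n\|_p\leq\Lambda\eta^{-17}$. Hence $\PP(\mathcal B)\leq C\eta^{\beta-18}$, and by H\"older's inequality
\[
\E[\LL_n1_{\mathcal B}]\leq C\Lambda\,\eta^{-17+(\beta-18)(1-1/p)}=o(\Lambda)
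\]
if $\beta$ is large. Since always $\ln|T_{j+n,j}v_j|\geq-\LL_n$, we conclude that $\E\ln|T_{j+n,j}v_j|\geq\Lambda/2$, uniformly in $j$. Summing over $j=0,n,2n,\dots$ gives
\[
\gamma(\omega)\geq\frac{\Lambda}{2n}\geq c\,\omega^{\alpha+16\eps}.
\]
As $\eps$ is arbitrarily small, the theorem is proved for $g\leq2$.

\subsubsection{The Quadratic Law for $g>2$}

We show that
\begin{equation}\label{const}
\lim_{\omega\downarrow0}\frac{\gamma(\omega)}{\omega^2}=\frac{\bar a\bar m\sigma^2}8,\qquad
\sigma^2:=\lim_{n\to\infty}\frac1n\,\mathrm{Var}\sum_{j=1}^n\Big(\frac{a_j}{\bar a}-\frac{m_j}{\bar m}\Big),
\end{equation}
with the masses taken at $\omega=0$. Fix $2<p<\min\{g,3\}$, and write $x_n-y_n=k\delta_n$ and $t_n=k\tau_n$. Then $\E\delta_n=0$ and $\E\tau_n=2$, and both variables converge in $L^p$ as $\omega\to0$. Regard $v_n$ as a complex number and let $\zeta_n=\overline{v_n}/v_n$. Taylor expansion gives
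\begin{align}
\ln|C_nv_n|&=\frac{k^2\delta_n^2}8+\mathrm{Re}\Big[\frac{ik}2\delta_n\zeta_n+k^2G_n\zeta_n+\frac{k^2}8\delta_n^2\zeta_n^2\Big]+O(t_n^p),\label{fp1}\\
\zeta_{n+1}-\zeta_n&=ik\Big[\tau_n\zeta_n-\frac{\delta_n}2(1+\zeta_n^2)\Big]+O(t_n^{p-1}),\label{fp2}
\end{align}
where $G_n$ is a quadratic form in $\delta_n,\tau_n$. The error bounds hold for large $t_n$ as well. Choose $v$ uniformly on the circle, and let $\langle\xi_n\rangle$ denote a Banach limit of $N^{-1}\sum_{n<N}\E\xi_n$. Then $\gamma=\langle\ln|C_nv_n|\rangle$, and $\E t_n^p=o(k^2)$.

Let $\xi_n$ be a fixed polynomial of degree at most two in finitely many of the $\delta_{n+l},\tau_{n+l}$. Over a bounded number of steps, the change of $\zeta$ tends to zero in probability with $k$. In $\langle\xi_n\zeta_n^s\rangle$ we may therefore replace $\xi_n$ by its average over $M$ consecutive sites, with an error $o(1)$. By \eqref{loc} this average tends to $\E\xi_0$ in $L^1$ as $M\to\infty$, uniformly in $\omega$. Hence
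\[
\langle\xi_n\zeta_n^s\rangle=\E\xi_0\,\langle\zeta_n^s\rangle+o(1)
\]
for every integer $s$. Inserting \eqref{fp2} into $\langle\zeta_{n+1}^s-\zeta_n^s\rangle=0$ now gives $\langle\zeta_n^s\rangle=o(1)$ for $s=1,2$. So the last two terms in the bracket of \eqref{fp1} contribute $o(k^2)$.

For the first term take $M=\lceil k^{1-p/2}\rceil$. By Lemma \ref{lem:dir} and \eqref{loc}, $\langle\delta_{n+M}\zeta_n\rangle$ is negligible. Summing \eqref{fp2} over $M$ steps, we obtain
\[
\langle\delta_n\zeta_n\rangle=ik\sum_{l=1}^M\Big\langle\delta_{n+l}\Big[\tau_n\zeta_n-\frac{\delta_n}2(1+\zeta_n^2)\Big]\Big\rangle+O(Mk^{p-1}).
\]
The error is $o(k)$. Again by Lemma \ref{lem:dir} and \eqref{loc}, the $l$th term is $O(l^{-\infty})$ uniformly in $\omega$, and it converges to $-\frac12\E\delta_l\delta_0$. Therefore
\[
\gamma=\frac{k^2}8\sum_{l\in\Z}\E\delta_l\delta_0+o(k^2).
\]
This is \eqref{const}, because $r_n-a_n$ telescopes.

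It remains to show that $\sigma>0$. Let $\omega=0$ and $\xi_j=a_j/\bar a-m_j/\bar m$. By \eqref{loc}, the series
\[
S_L=\sum_{j\in\Z}\E[\xi_j\,|\,V_1,\dots,V_L]
\]
converges in $L^2$. Bessel's inequality for disjoint blocks of $L$ sites gives $\sigma^2\geq\E S_L^2/L$. So it suffices to find $L$ with $S_L\neq0$.

Let $V'$ have the law of $V$ conditioned on $V\leq v_-+\eps$ in $[1,L]$. We couple it so that $V'\leq V$, with equality outside $[1,L]$. By \eqref{loc}, the sum of $\E\xi_j(V')$ over $j\notin[1,L]$ is bounded uniformly in $L$. Far inside $[1,L]$ we have $\rho'=\rho_++O(\eps)$, by \eqref{comp} applied with the constant potential $v_-+\eps$. We now use \eqref{hilb} to compare with the constant potential $v_-$. For the latter $W$ is bounded, $a=1/\rho_+$, and $m=1/2$ because \eqref{mass} is an equality. It follows that $\E\xi_j(V')$ is as close as we like to
\[
\frac1{\bar a\rho_+}-\frac1{2\bar m},
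\]
provided that $\eps$ is small and $j$ is far from the ends of $[1,L]$. This number is negative, since $\bar m\leq1/2$, while $\bar a>1/\rho_+$ because $V$ is not constant. Thus $\sum_j\E\xi_j(V')<0$ for large $L$, and $S_L\neq0$. \qed

\subsection{Remarks}

1. For large $\mu$, the formal substitution $a_n\approx1/(\mu-V_n)$, $m_n\approx1/2$ turns \eqref{const} into $\gamma\approx\omega^2\,\mathrm{Var}(V_0)/(16\mu^3)$. This agrees with the perturbative formula in \cite{Kati}.

2. For $g\leq2$ we have determined the exponent of $\gamma$, but not the factor $\omega^{o(1)}$. All statements concern GP and Bogoliubov theory. We make no claim about the transition of the many-body ground state.

\section{Conclusions}

The results describe three regimes, all of which occur for every bounded, non-constant i.i.d.\ potential.
\smallskip

\noindent 1. For $\mu>\mu_2$ the condensate is superfluid, and the localization length is asymptotic to a constant times $\omega^{-2}$.
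\smallskip

\noindent 2. For $\mu_1<\mu<\mu_2$ the condensate is still superfluid, and the number of modes below $\omega$ is still of order $\omega$. The scattering is dominated by rare weak links, and the exponent of the localization length passes continuously through all values between $2$ and $1$.
\smallskip

\noindent 3. For $\mu\leq\mu_1$ the superfluid density vanishes, and $N(\omega)/\omega$ diverges. Both $N$ and $\gamma$ have the exponent $2g/(1+g)$, which equals $1$ exactly at the transition and tends to zero as $\mu\downarrow v_-$.

\section{Appendix 1: Random Matrices in $SL(2,\R)$}

On $L^2$ of the projective line, with normalized arc length, let
\[
(\pi(T)\varphi)(v)=|T^{-1}v|^{-1}\varphi(T^{-1}v),\qquad|v|=1 .
\]
This representation is unitary and preserves positivity. The measure $|\pi(T)\varphi|^2dv$ is the image of $|\varphi|^2dv$ under $T$. Deducing growth of a product from $\|\E\pi(T)\|<1$ is a known method \cite{Furst,SVW,Gold}, and a related $L^2$ argument for regularity appears in \cite{GKM}. We need the following quantitative forms.

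By a {\it string} we mean a product of matrices $\X(x_n)\Y(y_n)$ with $x_n,y_n\geq0$. Its totals are $x=\sum x_n$ and $y=\sum y_n$. Given $\eta>0$, a string is {\it quiet} if $x+y\leq\eta^{10}$. It is a {\it link} if $1\leq x\leq1/\eta$ and $y\leq\eta^{10}$.

\begin{Lemma}\label{lem:gap}
Let $\eta$ be small, and let $A_0$ be a fixed string with $x+y\leq1/10$ and $y\geq\eta^2$. Let $A_1,A_2$ be independent random strings. Suppose that each is quiet with probability at least $1/2$, and a link with probability at least $p_0$. Then
\[
\|\E\pi(A_2A_0A_1)\|\leq1-cp_0\eta^4 .
\]
\end{Lemma}

\begin{proof}
Let $\|\varphi\|=1$ and $\delta=1-\|\E\pi(A_2A_0A_1)\varphi\|^2$. This is the variance of the vector $\pi(A_2A_0A_1)\varphi$. Sampling from the conditional laws, we find quiet strings $A_1,A_2$ and links $A_1',A_2'$ such that the images of $\varphi$ under $A_2A_0A_1$, $A_2A_0A_1'$ and $A_2'A_0A_1$ are within $C\sqrt{\delta/p_0}$ of each other. Let $\nu=|\pi(A_1)\varphi|^2dv$. Then $A_1'A_1^{-1}$ moves $\nu$, and $A_2^{-1}A_2'$ moves $A_0\nu$, by at most $\delta'=C\sqrt{\delta/p_0}$ in total variation.

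Commuting the factors $\X$ to the left shows that a link equals $\X(x)(1+O(\eta^8))$. Both matrices above therefore have the form $F=\X(x)+O(\eta^7)$ with $1\leq x\leq1/\eta$. Let $s$ be the ratio of the first to the second component of a vector. On $|s|\leq C\eta^{-3}$, the matrix $F$ acts as an increasing map $s\mapsto s+x+O(\eta)$.

Put $I=\{|s|\leq4\eta^{-2}\}$ and $l=\lceil20\eta^{-2}\rceil$. The four intervals $I,F^lI,F^{2l}I,F^{3l}I$ are disjoint. Hence
\[
\nu(I)\leq\tfrac14+3l\delta',\qquad(A_0\nu)(I)\leq\tfrac14+3l\delta' .
\]
On the other hand, all partial products of $A_0$ are within $0.11$ of the identity. So the lower left entry of $A_0$ has modulus at least $0.8\eta^2$. It follows that $A_0$ maps the complement of $I$ into $I$, and thus $\nu(I)+(A_0\nu)(I)\geq1$. We conclude that $\delta'\geq c\eta^2$, that is, $\delta\geq cp_0\eta^4$.
\end{proof}

\begin{Lemma}\label{lem:two}
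Let $\Lambda$ be large, and let $T',T''$ be independent with $\|\E\pi(T'')\|\leq e^{-100\Lambda}$. Then for every unit vector $u$,
\[
\PP\big(\|T'\|\leq e^\Lambda,\ |T''T'u|\leq e^\Lambda\big)\leq e^{-\Lambda}+C\|\E\pi(T')\| .
\]
\end{Lemma}

\begin{proof}
Since $\langle1,\pi(T)1\rangle\geq1/\|T\|$, the event $\|T''\|\leq e^{99\Lambda}$ has probability at most $e^{-\Lambda}$. Fix a value of $T''$ outside this event, and let $w$ be its most contracted direction. Denote by $d(\cdot,\cdot)$ the sine of the angle between two lines. The event in the lemma implies $d(T'u,w)\leq e^{-97\Lambda}$.

Let $\varphi_u(v)=d(v,u)^{-1/2}$ for $d(v,u)\geq e^{-20\Lambda}$, and zero otherwise. Then $\|\varphi_u\|^2\leq C\Lambda$. On the event in question, consider the $v$ with $e^{-10\Lambda}\leq d(v,u)\leq e^{-5\Lambda}$. For these, $|T'v|$ is comparable to $|T'u|$, and
\[
d(T'v,T'u)=\frac{d(v,u)}{|T'v|\,|T'u|}\geq e^{-12\Lambda}.
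\]
Hence $d(T'v,w)$ is comparable to $d(v,u)/|T'v|^2$. Restricting the integral to these $v$ gives
\[
\langle\varphi_w,\pi(T')\varphi_u\rangle=\int\frac{\varphi_w(T'v)\varphi_u(v)}{|T'v|}\,dv\geq c\Lambda .
\]
The left side is always nonnegative, and its mean is at most $C\Lambda\|\E\pi(T')\|$. Markov's inequality concludes the proof.
\end{proof}

\section{Appendix 2: Right Continuity of $g$}

Put $g(v_-):=0$, and fix $\lambda\in[v_-,v_+)$ and $s>g(\lambda)$. We show that $g(\lambda')\leq s$ for $\lambda'$ slightly larger than $\lambda$. This completes the proof of Theorem \ref{thm:links}.

The numbers $Z_n=\E D_\lambda(V_1,\dots,V_n)^s$ grow exponentially along a subsequence. For $\lambda>v_-$ this follows from the first bound in \eqref{plant}, whose proof did not use right continuity. For $\lambda=v_-$ it follows from $D_\lambda\geq\prod_i(1+V_i-\lambda)$.

For an admissible word, let $G_{\rm l}$ and $G_{\rm r}$ be the first and last diagonal entries of the inverse matrix. The two off-diagonal corner entries equal $1/D_\lambda$. Define $z\in(0,1)$ by $z+1/z=2+v_+-\lambda$. By monotonicity, an admissible word of length at least $k$ has $G_{\rm l},G_{\rm r}\geq z_k$. Here $z_k$ is the value for $k$ letters $v_+$, and $z_k\uparrow z$. Since $2-z<1/z$, we can fix $k$ with
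\[
1<\beta:=2-z_k<1/z .
\]
Call a word {\it robust} if it is empty, or admissible with $G_{\rm l},G_{\rm r}\leq\beta$.

Every admissible word consists of three robust words and at most $2k+2$ further letters. To see this, remove $k$ letters at each end. From what remains, remove the first and the last letter that is at most $\lambda$, if there are any. The outer parts have only letters above $\lambda$, and so they have $G_{\rm l},G_{\rm r}\leq1$. The middle part is followed by a letter $x\leq\lambda$ and then by at least $k$ letters. Positivity of the Schur complement at that letter gives $G_{\rm r}<2+x-\lambda-z_k\leq\beta$. The same argument applies to $G_{\rm l}$.

Let $Z_j^{\rm rob}$ be the contribution of the robust words to $Z_j$. Fischer's inequality gives $Z_n\leq Cn^2\max_{j\leq n}(Z_j^{\rm rob})^3$. Hence $Z_j^{\rm rob}$ is unbounded. Choose $\beta<\beta'<1/\zeta<1/z$. If a robust word has a sufficiently large determinant, the $2\times2$ corner block of its inverse is strictly less than $\beta'$. So
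\[
Y_j(\lambda):=\E\big[D_\lambda(V_1,\dots,V_j)^s;\ \text{corner block}<\beta'\big]
\]
is unbounded in $j$ as well.

A {\it barrier} is a word of $m$ letters, all so close to $v_+$ that $2+V_i-\lambda'\geq\zeta+1/\zeta+c$ for $\lambda'$ near $\lambda$. Barriers have some probability $p_b>0$. Subtract $\beta'$ from the first and last diagonal entries of the matrix of a barrier. For large $m$ the result is still at least $c$, as the positive supersolution $\zeta^i+\zeta^{m+1-i}$ shows.

Now alternate $n+1$ barriers with $n$ words $w_i$ of the kind counted in $Y_j(\lambda')$. Taking the Schur complement onto the barriers, we see that the resulting word has
\[
D_{\lambda'}\geq c^{m(n+1)}\prod_iD_{\lambda'}(w_i).
\]
Choose $j$ with $p_bc^{ms}Y_j(\lambda)>2$. By Fatou's lemma this inequality persists for $\lambda'$ near $\lambda$. Letting $n\to\infty$ gives $\E M_{\lambda'}^s=\infty$, and hence $g(\lambda')\leq s$. \qed

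\end{document}
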